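\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\B}{\mathfrak{B}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gr}{gr}

\title{\bf Mustafin Triangles in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
A Mustafin triangle is a triple of vertices in the Bruhat-Tits building of $PGL(d)$. We classify the special fibers of the associated degenerations of projective space up to isomorphism, for every $d$ and every discrete valuation ring, by hive tilings and piecewise decomposable $d$-vectors. For $d=3$ there are $39$ types, one more than in the census of Cartwright, H\"abich, Sturmfels and Werner. For $d\geq 4$ the types have moduli. The classification involves only the residue field. Three is the largest number of lattices for which this is possible: some special fibers of four $p$-adic lattices do not occur over any field of characteristic~$p$.
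\end{abstract}

\section{Introduction}

This paper determines the schemes to which projective space degenerates along a triple of lattices. Such degenerations were studied by Cartwright, H\"abich, Sturmfels and Werner \cite{CHSW}, who gave a census for the projective plane. We treat all dimensions, correct the planar census, and show that no answer of the same kind exists for four lattices.

Throughout, $R$ is a discrete valuation ring with prime element $\pi$, fraction field $K$ and residue field $k$, and $V$ is a $K$-vector space of dimension $d\geq 2$. The homothety classes of $R$-lattices in $V$ form the vertex set $\B_d^0$ of the building of $PGL(V)$.

\begin{defn}
The \emph{Mustafin variety} $\M(\Gamma)$ of a tuple of lattices $\Gamma=(L_1,\ldots,L_n)$ is the reduced closure of the diagonal $\PP(V)$ in $\PP(L_1)\times_R\cdots\times_R\PP(L_n)$. The \emph{combinatorial type} of $\Gamma$ is the isomorphism class of the $k$-scheme $\M(\Gamma)_k$. A \emph{Mustafin triangle} is a triple of pairwise non-homothetic lattices.
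\end{defn}

By \cite[Theorem 2.3]{CHSW}, the special fiber $\M(\Gamma)_k$ is reduced and has at most $\binom{n+d-2}{d-1}$ components. Theorem 6.1 of that paper asserts that Mustafin triangles in $\B_3^0$ have $38$ types. The following triangle is missing from the list.

\begin{example}\label{ex:new}
Let $x,y,z$ be coordinates on $V=K^3$, let $\lambda\in\{0,1\}$, and give the dual lattices $L_1^*,L_2^*,L_3^*$ the bases
\[ (x-z,\ y-\lambda z,\ \pi z),\qquad (x,\ \pi y,\ \pi^2z),\qquad (z,\ \pi y,\ \pi^2x). \]
Put $o=(1:0:0)$ and let $\ell\subset\PP^2_k$ be the line on which the last coordinate vanishes. The reductions of the points on the left sweep out the surfaces on the right:
\[
\begin{array}{ll@{\qquad}ll}
(1+\pi\alpha:\lambda+\pi\beta:1) & \PP^2\times o\times o, & (\pi\alpha:\beta:1) & \ell\times\ell\times o,\\
(\pi^2\alpha:\pi\beta:1) & (1:\lambda:0)\times\PP^2\times o, & (1:\beta:\pi\alpha) & \ell\times o\times\ell,\\
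(1:\pi\beta:\pi^2\alpha) & o\times o\times\PP^2, & (\pi\alpha:1:\pi\beta) & (0:1:0)\times\ell\times\ell.
\end{array}
\]
There is no room for further components. For $\lambda=1$, three \emph{distinct} points of the double line $\ell\times o\times o$ are intersections of components. This cannot happen in a monomial scheme, whereas all six-component types in \cite{CHSW} are monomial. Thus Lemma 6.6 and Corollary 6.7 of \cite{CHSW} fail. The proof of that lemma takes the last surface above to meet the second or the third one in the left column, and here it meets neither. \qed
\end{example}

Our main result is Theorem \ref{thm:main}, which classifies Mustafin triangles for all $d$ and $R$. It rests on explicit equations for arbitrary Mustafin varieties, which we derive in Section 2. Section 3 determines which equations occur for $n=3$. In Section 4 we show that abstract isomorphisms of these special fibers preserve the embedding, and we find all pairs $(d,n)$ with finitely many types. Section 5 carries out the classification for $d=3$ and arrives at $39$ types. In Section 6 we prove that for $n=4$ the set of types depends on $K$ and not only on $k$. We do not describe that set.

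Since \cite{CHSW}, Hahn and Li \cite{HL} have characterized the individual components of special fibers, and De Le\'on, Esteves and Vital \cite{DEV} have studied related degenerations through polymatroid tilings. We know of no classification of entire fibers for $n=3$ and $d\geq4$, and of no earlier correction to the census. The closest antecedent of our method is Lafforgue's compactification of $PGL_d^n/PGL_d$ by glued linear subspaces \cite{Laf}, which he proved to be smooth over a toric stack for $n=3$. Proposition \ref{prop:smooth} is in substance a form of his theorem; we give a direct proof that uses the coordinates of Fock and Goncharov \cite{FG}. Hives \cite{KT} were related to valuations of determinants by Speyer \cite{Spe}, and to triples of lattices by Kamnitzer \cite{Kam}. The tensors in Section 2 are limits of the Grassmann tensors of computer vision \cite{HS, IMU}, and the Gr\"obner degeneration used there comes from \cite{Con, CS}; see also \cite{AST}. A similar break between three and four occurs for configurations of flags \cite{BV}.

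\section{Equations of Mustafin Varieties}

In this section $n$ is arbitrary and the lattices need not be distinct. A basis $x_{i1},\ldots,x_{id}$ of each dual lattice $M_i=L_i^*\subset V^*$ embeds $\M(\Gamma)$ into $(\PP^{d-1}_R)^n$. We also use the $x_{is}$ as variables of the $\Z^n$-graded ring $R[x]$. Let $e_1,\ldots,e_n$ be the unit vectors of $\Z^n$ and
\[ \Delta=\{a\in\N^n: |a|=d\},\qquad |a|=a_1+\cdots+a_n. \]
A set $J$ of pairs $(i,s)$ has \emph{degree} $a$ if it has $a_i$ elements in the $i$th \emph{block} $\{(i,1),\ldots,(i,d)\}$. The \emph{initial} set of degree $a$ is $[a]=\{(i,s):s\leq a_i\}$.

For $|J|=d$ let $p_J$ be the determinant of the forms $x_{is}$ with $(i,s)\in J$. These satisfy the Pl\"ucker relations
\begin{equation}\label{eq:pl}
\sum_{y\in I'\setminus I}\pm\, p_{I+y}\,p_{I'-y}=0\qquad\text{for } |I|=d-1,\ |I'|=d+1.
\end{equation}
Let $E_i$ be free with basis $b_{i1},\ldots,b_{id}$, over whichever ring is in use. The $d$-vector $\Omega=\sum p_Jb_J$ in $\bigwedge^d(E_1\oplus\cdots\oplus E_n)$ is decomposable, and it represents the image of $V$. Its parts $\Omega_a$ of degree $a\in\Delta$ are all non-zero. We set
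\[ f(a)=\min\{\val p_J:\deg J=a\}\qquad\text{and}\qquad \omega_a=\pi^{-f(a)}\Omega_a. \]
Thus $f(a)$ is the least valuation of a determinant of $d$ forms, $a_i$ of them taken from $M_i$. Rescaling the lattices changes $f$ by an affine function. The reductions $\bar\omega_a$ modulo $\pi$ are non-zero.

For any tuple $\omega=(\omega_a)_{a\in\Delta}$ of tensors of these degrees, let $h_a$ be the coefficient of $b_{[a]}$ in $\omega_a$. If the tensors are non-zero over an infinite field, a general element of $GL_d^n$ makes all $h_a$ non-zero. We then speak of \emph{general coordinates}. Put $\xi_i=\sum_sx_{is}b_{is}$, let $I(\omega)$ be the ideal generated by the coefficients of
\[ \omega_a\wedge\bigwedge_{i:\,a_i>0}\xi_i\qquad (a\in\Delta), \]
and let $X(\omega)$ be the subscheme of $(\PP^{d-1})^n$ that it defines.

\begin{thm}\label{thm:eq}
The ideal of $\M(\Gamma)$ is $I(\omega)$, so the special fiber is $X(\bar\omega)$. Conversely, the subscheme $\M(\Gamma)_k\subset(\PP^{d-1}_k)^n$ determines each $\bar\omega_a$ up to a scalar.
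\end{thm}

\begin{proof}
On $V$ we have $(\xi_1+\cdots+\xi_n)\wedge\Omega=0$. Take the part of degree $a+e_j$, where $a_j>0$, and multiply it by all $\xi_i$ with $i\neq j$ and $a_i>0$. This shows that $I(\omega)$ lies in the ideal of $\M(\Gamma)$. By flatness, the reduction of the latter ideal has codimension $\binom{|u|+d-1}{d-1}$ in degree $u\in\N^n$. By Nakayama's Lemma it suffices to bound the codimension of $I(\bar\omega)$ by the same number.

We may extend $k$ and use general coordinates. Fix a term order with $x_{i1}\prec\cdots\prec x_{id}$. Given $a$, and indices $t_i>a_i$ for all $i$ with $a_i>0$, the coefficient belonging to the set $[a]\cup\{(i,t_i)\}$ has leading term $\pm h_a\prod x_{it_i}$. Let $Z$ be the ideal generated by these monomials. For a monomial, let $\mu_i+1$ be the largest $s$ such that $x_{is}$ divides it, with $\mu_i=0$ if there is none. The monomial lies outside $Z$ exactly when $|\mu|\leq d-1$. List its values $s-1$ in increasing order in each block, and add $\mu_1+\cdots+\mu_{i-1}$ to those in block $i$. This is a bijection from such monomials of degree $u$ to weakly increasing sequences of length $|u|$ in $\{0,\ldots,d-1\}$. The first claim follows, and $Z$ is the initial ideal of $I(\bar\omega)$.

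The product $x_{11}\cdots x_{n1}$ is a non-zerodivisor modulo $Z$, hence modulo $I(\bar\omega)$. So $I(\bar\omega)$ is saturated and is determined by the subscheme. We claim that the multiples of $\bar\omega_a$ are the only tensors $\eta$ of degree $a$ for which $\eta\wedge\bigwedge_{a_i>0}\xi_i$ has coefficients in $I(\bar\omega)$. Otherwise there is such an $\eta\neq0$ without the term $b_{[a]}$. Choose $J$ in its support with $\prod_{(i,s)\in J}x_{is}$ smallest, and let $t_i$ be the least index missing from block $i$ of $J$. The coefficient belonging to $J\cup\{(i,t_i):a_i>0\}$ has leading monomial $\prod x_{it_i}$. Since $J\neq[a]$ we have $\sum(t_i-1)<d$, so this monomial is not in $Z$, a contradiction.
\end{proof}

\begin{cor}\label{cor:coh}
Let $X=\M(\Gamma)_k$. Then $H^q(X,\cO(u))=0$ for $q>0$ and $u\in\N^n$, and $x_{i1},\ldots,x_{id}$ is a basis of $H^0(X,\cO(e_i))$.
\end{cor}

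\begin{proof}
The radical ideal $Z$ defines the union of the products $\PP^{c_1}\times\cdots\times\PP^{c_n}$ of initial coordinate subspaces with $|c|=d-1$. Non-empty unions of such products, with $c$ arbitrary, are closed under scheme-theoretic intersection. By Mayer--Vietoris and induction, on each of them $\cO(u)$ has no higher cohomology and its sections are the degree $u$ part of the coordinate ring. Now apply semicontinuity to the Gr\"obner degeneration of $X$.
\end{proof}

The special fiber does not determine $f$, but it remembers some of its domains of linearity. For $c\in\N^n$ with $|c|=d-1$, let $f_c$ be $f$ minus the affine function that agrees with $f$ at $c+e_1,\ldots,c+e_n$.

\begin{lem}\label{lem:cells}
We have $f_c\geq0$. The set $P_c=\{a\in\Delta:f_c(a)=0\}$ depends only on $c$ and the subscheme $\M(\Gamma)_k$, and not on $R$ or $\Gamma$.
\end{lem}

\begin{proof}
After replacing $R$ by $R[z]_{(\pi)}$ we may use general coordinates, so that $\val p_{[a]}=f(a)$. Rescale the $n$ bases and the determinant so that $p_{[c+e_i]}=1$ for all $i$. Then $f=f_c$. We show by induction on $\sum_i\max(0,c_i-a_i)$ that $\Omega_a$ is integral and that its reduction is determined by $\M(\Gamma)_k$. By Theorem \ref{thm:eq} it is enough to show this for $p_{[a]}$. If $a\geq c$ then $p_{[a]}=1$. Otherwise choose $j$ with $a_j<c_j$ and apply (\ref{eq:pl}) to $I=[c]$ and $I'=[a]+(j,c_j+1)$. One term is $\pm p_{[a]}$. The others are products of coordinates of $\Omega_{c+e_i}$ and $\Omega_{a+e_j-e_i}$ with $a_i>c_i$, to which induction applies.
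\end{proof}

\begin{example}\label{ex:family}
Let $y_{i1},\ldots,y_{id}$, for $i=1,\ldots,n$, be bases of one lattice in $V^*$. Assume that the forms indexed by $[a]$ generate this lattice when $a_1\neq1$, and do so together with $y_{12}$ when $a_1=1$. Put
\[ x_{1s}=\pi^{\max(0,s-2)}y_{1s}\qquad\text{and}\qquad x_{is}=\pi^{s-1}y_{is}\quad(i\geq2). \]
For $|c|=d-1$ with $c_1=0$, let $v_c$ be the common zero modulo $\pi$ of the forms $y_{is}$ indexed by $[c]$, and put $q_c=y_{11}(v_c)b_{11}+y_{12}(v_c)b_{12}$. Up to scalars, $\bar\omega_{c+e_1}=q_c\wedge b_{[c]}$, and $\bar\omega_a=b_{[a]}$ whenever $a_1\neq1$. The resulting equations vanish on the products $\PP^{c_1}\times\cdots\times\PP^{c_n}$ with $|c|=d-1$, where the first factor is replaced by the point $q_c$ if $c_1=0$. By the bound on their number, these are all the components. Those with $c_1>0$ intersect in a line, and the others meet this line in the points $q_c$. Example \ref{ex:new} is an instance with $d=n=3$. \qed
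\end{example}

\section{Hives and Triangles}

Now let $n=3$. The set $\Delta$ is the vertex set of the subdivision of a triangle into $d^2$ unit triangles. A unit edge has the form $\varepsilon=\{c+e_j,c+e_k\}$ with $|c|=d-1$, where $\{i,j,k\}=\{1,2,3\}$. It is interior if $c_i>0$, and in that case we put
\[ \delta_\varepsilon f=f(c+e_i)+f(c+e_j+e_k-e_i)-f(c+e_j)-f(c+e_k). \]
A function $f$ on $\Delta$ is a \emph{hive} if all $\delta_\varepsilon f\geq0$, that is, if its piecewise linear extension is convex. (This sign is opposite to that of \cite{KT}.) The edge $\varepsilon$ is \emph{flat} if $\delta_\varepsilon f=0$. Erasing the flat edges leaves the \emph{hive tiling} $\Sigma$ of $f$, whose cells are the domains of linearity. Hive tilings correspond to the faces of a rational cone, so each comes from an integer hive. We call $\Sigma$ \emph{proper} if no side of the big triangle lies in a single cell.

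\begin{defn}
A \emph{hive form} over $k$ with tiling $\Sigma$ is a $d$-vector $\omega=\sum_{a\in\Delta}\omega_a$ in $\bigwedge^d(E_1\oplus E_2\oplus E_3)$ such that all $\omega_a$ are non-zero and $\omega_P=\sum_{a\in P}\omega_a$ is decomposable for each cell $P$ of $\Sigma$. Two hive forms are \emph{equivalent} if, after permuting the $E_i$ and applying an element of $GL_d(k)^3$, they have the same tiling and their parts of each degree are proportional.
\end{defn}

If $Q$ is a face of a cell $P$ then $\omega_Q$ is also decomposable, being a limit of $\omega_P$ under scalings of the $E_i$.

\begin{thm}\label{thm:main}
Let $d\geq2$ and let $R$ be any discrete valuation ring.
\begin{itemize}
\item[(a)] The special fibers of triples of lattices are exactly the subschemes $X(\omega)\subset(\PP_k^{d-1})^3$ given by hive forms $\omega$. Any integer hive with the tiling of $\omega$ can be prescribed as the function $f$ of the triple.
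\item[(b)] The subscheme $X(\omega)$ determines the tiling, and each $\omega_a$ up to a scalar. The triple is a Mustafin triangle if and only if the tiling is proper.
\item[(c)] The map $\omega\mapsto X(\omega)$ is a bijection from equivalence classes of hive forms with proper tiling to combinatorial types of Mustafin triangles.
\end{itemize}
In particular, the set of types depends only on $d$ and $k$.
\end{thm}

We prove (a) and (b) here and (c) in the next section. The main task is to lift a hive form from $k$ to $R$. Let $\varepsilon=\{c+e_j,c+e_k\}$, and let $\iota$ be contraction with $d-1$ linear forms, of which $c_l$ are forms on $E_l$. For a scalar $\rho_\varepsilon$, the \emph{edge relation} requires that
\begin{equation}\label{eq:edge}
(\iota\omega_{c+e_j})\wedge\omega_{c+e_k}+(\iota\omega_{c+e_k})\wedge\omega_{c+e_j}+\rho_\varepsilon\,(\iota\omega_{c+e_i})\wedge\omega_{c+e_j+e_k-e_i}=0
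\end{equation}
for all such $\iota$. The last term is absent for boundary edges. For $\rho_\varepsilon=1$ this is the part of degree $c+e_j+e_k$ of the identity $(\iota\omega)\wedge\omega=0$, which holds for decomposable $\omega$. In coordinates, (\ref{eq:edge}) consists of the relations (\ref{eq:pl}) with $\deg I=c$ and $\deg I'=c+e_j+e_k$, in which the terms with $y$ in block $i$ are multiplied by $\rho_\varepsilon$.

Fix an integer hive $f$. Let $Y$ be the $R$-scheme of tuples of nowhere vanishing tensors $\omega_a$ that satisfy all edge relations with $\rho_\varepsilon=\pi^{\delta_\varepsilon f}$. A hive form with the tiling of $f$ is a $k$-point of $Y$. Indeed, apply $(\iota\omega_P)\wedge\omega_P=0$ to a cell $P$ containing $\varepsilon$; both degrees in the last term of (\ref{eq:edge}) lie in $P$ exactly when $\varepsilon$ is flat.

\begin{prop}\label{prop:smooth}
The scheme $Y$ is smooth over $R$. At every point of its generic fiber, $\sum\pi^{f(a)}\omega_a$ is decomposable.
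\end{prop}

For the proof, write $p_J$ for the coordinates on $Y$, and let $Y^\circ$ be the affine open set where all $h_a=p_{[a]}$ are invertible. For $s\leq a_j<t$ put $J(a;j,s,t)=[a]-(j,s)+(j,t)$. For each $j$ and $1\leq s<d$, fix one point $a\in\Delta$ with $a_j=s$, and let $\nu_{jst}$ be its coordinate $p_{J(a;j,s,t)}$, for $s<t\leq d$.

\begin{lem}\label{lem:rigid}
The coordinate ring of $Y^\circ$ is generated over $R$ by the $h_a^{\pm1}$ and the $\nu_{jst}$.
\end{lem}

\begin{proof}
Let $A$ be the subring they generate. Define the \emph{weight} of $J$ to be $\sum_{(i,s)\in J}s$ minus the same sum for $[\deg J]$. It is positive unless $J$ is initial. Let $J$ have degree $a$ and weight $w>0$, and assume that all coordinates of smaller weight are in $A$. Label the blocks so that block $j$ of $J$ is not initial, and so that block $i$ is not initial if $J$ has a second non-initial block. Pick $x=(j,t)\in J$ with $t>a_j$, put $a'=a-e_j+e_k$, and consider the relation of the edge $\{a,a'\}$ with
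\[ I=J-x,\qquad I'=[a']+x. \]
The term $y=x$ is $\pm h_{a'}p_J$. The weights of the two factors of a term add up to $w$ if $y$ is in block $j$ or $k$, and to $w-1$ if $y$ is in block $i$. For $y\neq x$ the set $I'-y$ contains $x$ and is not initial. So every other term lies in $A$, unless $y$ is in block $j$ or $k$ and $I+y$ is initial. In that event block $i$ of $J$ is initial. By our labeling so is block $k$, and $J=J(a;j,s,t)$ for some $s$. Hence $p_J\in A$ for all $J$ that are not of this form.

Let $J=J(a;j,s,t)$, so that $w=t-s$. If $s<a_j$, the only exceptional term has $y=(j,s)$ and equals $\pm h_ap_{J(a';j,s,t)}$. Repeating this step, we reduce to the case $a_j=s$. Two neighbors on the line $a_j=s$ have the form $c+e_i$ and $c+e_k$. The relation of the edge $\varepsilon$ between them, with $I=[c]$ and $I'=[c+e_i+e_k]-(j,s)+(j,t)$, reads
\[ h_{c+e_i}\,p_{J(c+e_k;j,s,t)}\pm h_{c+e_k}\,p_{J(c+e_i;j,s,t)}\pm\rho_\varepsilon\, p_{[c]+(j,t)}\,h_{c+e_i+e_k-e_j}=0. \]
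The set $[c]+(j,t)$ has weight $w-1$. We can therefore move along this line until we reach the coordinate $\nu_{jst}\in A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Over $\bar K$, any non-zero values of the minors $p_{[a]}$ are attained by a decomposable $d$-vector. To see this, take coordinates $z_1,\ldots,z_d$ and put
\[ x_{1s}=\alpha_sz_s,\qquad x_{2s}=\beta_sz_{d+1-s},\qquad x_{3s}=\sum_{t\geq s}g_{st}z_t. \]
The values with $a_3=0$ are achieved by a choice of the $\alpha_s$ and then the $\beta_s$. For $a_3=s>0$, the minor $p_{[a]}$ is a non-zero multiple of the minor of $(g_{st})$ in rows $1,\ldots,s$ and columns $a_1+1,\ldots,a_1+s$. As a function of the last entry $g_{s,a_1+s}$ it is affine, and its slope is a non-zero multiple of $p_{[a+e_2-e_3]}$. So we can solve for the $g_{st}$ in lexicographic order. Next, for $s<t$, adding a multiple of $x_{js}$ to $x_{jt}$ fixes all $p_{[a]}$, changes $\nu_{jst}$ at will, and affects no other $\nu$ except the $\nu_{js't}$ with $s'<s$. Thus the $\nu_{jst}$ can be prescribed as well.

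Dividing the part of degree $a$ by $\pi^{f(a)}$ gives points of $Y^\circ$ with arbitrary $h$ and $\nu$. So the map from $Y^\circ$ to the spectrum of $R[h^{\pm1},\nu]$ is surjective on $\bar K$-points. By Lemma \ref{lem:rigid} it is a closed immersion. The target is integral and flat over $R$, so the map is an isomorphism, and all $\bar K$-points of $Y^\circ$ come from decomposable vectors. Finally, the action map $GL_d^3\times Y^\circ\to Y$ is smooth, and it is surjective because general coordinates exist. Both claims pass from $Y^\circ$ to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (a) and (b)]
Consider a triple of lattices. We have $\delta_\varepsilon f=f_c(c+e_j+e_k-e_i)$. By Lemma \ref{lem:cells}, $f$ is a hive and the special fiber determines its tiling. Given a cell $P$, rescale so that $f$ vanishes on $P$ and is positive elsewhere. Then $\Omega$ is integral and reduces to $\bar\omega_P$. Hence $\bar\omega$ is a hive form, and $\M(\Gamma)_k=X(\bar\omega)$ by Theorem \ref{thm:eq}.

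Conversely, take a hive form and an integer hive $f$ with its tiling. By Proposition \ref{prop:smooth} and Hensel's Lemma, the form lifts to a point $\omega$ of $Y$ over the completion $\hat R$. The vector $\sum\pi^{f(a)}\omega_a$ is decomposable. The corresponding subspace projects isomorphically onto each $E_i$, since $\omega_{de_i}\neq0$. Identifying it with $V\otimes\hat K$ gives three bases $x_{i1},\ldots,x_{id}$ of the dual space with the required $f$ and $\bar\omega$. Close approximations over $K$ have the same $f$ and $\bar\omega$. This proves (a), and with Theorem \ref{thm:eq} the first claim of (b). On the side $a_3=0$, the successive differences of $f$ are the exponents of the elementary divisors of $M_1$ relative to $M_2$. So $f$ is affine there if and only if $L_1$ and $L_2$ are homothetic.
\end{proof}

\section{Combinatorial Types}

We now pass from subschemes to abstract schemes. Lattices and special fibers do not change under completion, so in this section $R$ is complete.

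\begin{prop}\label{prop:lift}
Let $X'\subset(\PP^{d-1}_k)^{n'}$ be the special fiber of a tuple of lattices over some discrete valuation ring with residue field $k$. If $\M(\Gamma)_k\simeq X'$, then there is an $n'$-tuple $\Gamma'$ of lattices in $V$ whose special fiber in suitable bases is $X'$, and for which $\M(\Gamma')=\M(\Gamma)$ as models of $\PP(V)$.
\end{prop}

\begin{proof}
Identify $\M(\Gamma)_k$ with $X'$ and use Corollary \ref{cor:coh}. Since $H^2(X',\cO)=0$, each $\cO(e_j)$ lifts to the formal completion of $\M(\Gamma)$, and then to a line bundle $\mathcal H_j$ on $\M(\Gamma)$ by Grothendieck's existence theorem. Since $H^1(X',\cO(e_j))=0$, the coordinates of the $j$th factor lift to a basis of $H^0(\mathcal H_j)$. This module has rank $d$, so $\mathcal H_j$ restricts to $\cO(1)$ on $\PP(V)$, and $H^0(\mathcal H_j)$ is a lattice $M'_j\subset V^*$. These sections define a proper morphism $\M(\Gamma)\to\prod\PP(L'_j)$. It is a closed immersion on the special fiber, hence a closed immersion, and its image is $\M(\Gamma')$.
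\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (c)]
By (a), (b) and Proposition \ref{prop:lift}, it suffices to show that two Mustafin triangles with $\M(\Gamma)=\M(\Gamma')$ consist of the same lattice classes.

First, each $M'_j$ is a sum of multiples of the $M_i$. Scale so that $M_i\subset M'_j$ and $M_i\not\subset\pi M'_j$. By \cite[Corollary 2.5]{CHSW}, some component of the special fiber maps birationally to $\PP(L'_j)_k$. Its maps to the $\PP(L_i)_k$ are the linear projections given by the images of the $M_i$ in $M'_j/\pi M'_j$. Together they embed the component, so these images span, and $M'_j=M_1+M_2+M_3$ by Nakayama's Lemma. The same holds with $\Gamma$ and $\Gamma'$ exchanged.

Suppose that $M_3$ is homothetic to no $M'_j$. Scale so that $M_3=\sum M'_j$, and write $M'_j=\sum_i\pi^{t_{ji}}M_i$. As $M'_j\subsetneq M_3$, all $t_{j3}$ are positive. Nakayama's Lemma gives $M_3=M_1+M_2$ after scaling $M_1$ and $M_2$. Each $M'_j$ is then homothetic to $M_1+\pi^tM_2$ or $\pi^tM_1+M_2$ with $t>0$. This lattice has the same image in $M_3/\pi M_3$ as $M_1$ or $M_2$.

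The images of $M_1$ and $M_2$ are proper subspaces that span. So they define projections of $\PP(L_3)_k$ whose centers are non-empty and disjoint. Away from the centers, $\M(\Gamma)\to\PP(L_3)$ is an isomorphism. On a line joining the two centers both projections are constant, and hence so are the maps to all $\PP(L'_j)_k$. This contradicts the fact that $\M(\Gamma)$ embeds into $\prod\PP(L'_j)$.
\end{proof}

The next theorem shows that the continuous data in a hive form cannot be avoided.

\begin{thm}\label{thm:finite}
Let $k$ be infinite. The $n$-element subsets of $\B_d^0$ have finitely many combinatorial types if and only if $n\leq2$ or $(d,n)$ is $(2,3)$, $(2,4)$ or $(3,3)$.
\end{thm}

\begin{proof}
Two lattices are diagonal in a common basis, and then all coordinates of the $\bar\omega_a$ are $0$ or $\pm1$. For $d=2$, each $\bar\omega_{e_i+e_j}$ has rank one and marks a point on the $i$th and on the $j$th factor. If $n\leq4$, each factor has at most three marked points, which we move into $\{0,1,\infty\}$. In both cases Theorem \ref{thm:eq} gives finiteness. The case $(3,3)$ is Theorem \ref{thm:39} below.

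In the remaining cases we use Example \ref{ex:family} with general bases. If $d\geq4$ and $n\geq3$, the points $v_c$ with $c=se_2+(d-1-s)e_3$ form a basis of $k^d$; take four of them. If $d=3$ and $n\geq4$, take these three points and $v_{2e_4}$. If $d=2$ and $n\geq5$, take $v_{e_2},\ldots,v_{e_5}$. Each time we have four general points of $\PP^{d-1}$. The cross ratio of their projections $q_c$ is a non-constant rational function of the bases, so it takes infinitely many values. The line and the four points on it are intersections of components. Hence one isomorphism class accounts for only finitely many values.
\end{proof}

\section{The Planar Census}

In this section $d=n=3$, and $k$ is any field.

\begin{thm}\label{thm:39}
Mustafin triangles in $\B_3^0$ have exactly $39$ combinatorial types. Up to symmetry there are $36$ proper hive tilings. Three of them carry two types, and the others carry one.
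\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Flat spokes & Proper tilings & Types\\
\hline
none & 4 & 4\\
one & 8 & 8\\
two, at an angle of $120^\circ$ & 8 & 8\\
three, alternating & 4 & 4\\
one opposite pair & 6 & 7\\
two opposite pairs & 4 & 5\\
all six & 2 & 3\\
\hline
\end{tabular}
\caption{The $36$ tilings and $39$ types. The seventh type in the fifth row is Example \ref{ex:new} with $\lambda=1$.}
\label{tab}
\end{table}

We first count the tilings. There are nine interior edges. The \emph{spoke} $ij$ joins the center $(1,1,1)$ to $2e_i+e_j$. In cyclic order the spokes are $12,13,31,32,23,21$, and $ij$ is opposite to $kj$. The \emph{corner edge} $i$ joins $2e_i+e_j$ to $2e_i+e_k$. The nine functionals $\delta$ span a space of dimension seven, and their relations are
\[ \delta_{12}-\delta_{32}=\delta_{31}-\delta_{21}=\delta_{23}-\delta_{13}. \]
So the flat corner edges are arbitrary, while the flat spokes form either a union of opposite pairs or a subset of an alternating triple. A tiling fails to be proper exactly when, for some $i\neq j$, the spokes $ij$, $ji$ and the corner edges $i$, $j$ are all flat.

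The stabilizers in $S_3$ of the seven patterns of spokes in Table \ref{tab} have orders $6,1,1,3,2,2,6$. Their numbers of orbits on sets of corner edges are $4,8,8,4,6,6,4$. In each of the last two rows, two orbits are not proper. This gives the middle column.

\begin{proof}[Proof of Theorem \ref{thm:39}]
Every hive tiling carries a hive form, because $Y^\circ$ has $k$-points, these lift as in Section 3, and the reduction of a triple is a hive form. By Theorem \ref{thm:main} we must classify the tensors $T=\omega_{(1,1,1)}$ and $\varphi_{ij}=\omega_{2e_i+e_j}$, each up to a scalar, under $GL_3(k)^3$.

\smallskip\noindent\emph{The first five rows.} No two adjacent spokes are flat. So the center is a vertex of the tiling, and $T=z_1\wedge z_2\wedge z_3$ with $z_i\in E_i$. The relation (\ref{eq:edge}) for the spoke $ij$ is
\[ (\iota\varphi_{ij})\wedge T+(\iota T)\wedge\varphi_{ij}+\rho\,(\iota\varphi_{ji})\wedge\varphi_{ik}=0. \]
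Contract with two forms that take the value $1$ on $z_i$ and $z_j$. Treating the non-flat spokes first, we find vectors $u_{ij}\in E_i$ with
\[ \varphi_{ij}=\begin{cases} z_i\wedge u_{ij}\wedge z_j & \text{if $ij$ is not flat,}\\ z_i\wedge u_{ij}\wedge z_j\pm z_i\wedge u_{ik}\wedge u_{ji} & \text{if $ij$ is flat.}\end{cases} \]
In the second case the spokes $ik$ and $ji$ are not flat, and $u_{ji}$ has been adjusted by a multiple of $z_j$. For the corner edge $i$, the first two terms of (\ref{eq:edge}) add up to zero for all $\iota$ exactly when $z_i\wedge u_{ij}\wedge u_{ik}=0$. So this edge is flat if and only if $z_i,u_{ij},u_{ik}$ are independent. If the spoke $ij$ is flat and the corner edge $i$ is not, we absorb the first term of $\varphi_{ij}$ into the second and put $u_{ij}=0$.

The non-zero vectors among $z_i,u_{ij},u_{ik}$ are now independent, unless $ij$, $ik$ and the corner edge $i$ are all non-flat. In that case $u_{ij}$ and $u_{ik}$ are proportional modulo $z_i$. We may add a multiple of $z_i$ to $u_{ij}$ if $ji$ is not flat. We may also do so if $ji$ and the corner edge $j$ are flat, by adding a multiple of $u_{jk}$ to $u_{ji}$ in compensation. The same holds with $j$ and $k$ exchanged. Hence $u_{ij}$ and $u_{ik}$ can be made proportional, except in the one tiling whose flat edges are precisely an opposite pair $ji$, $ki$.

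Outside that tiling, extend the vectors to bases of the $E_i$. Each tensor becomes a monomial or a binomial, as dictated by the tiling. If $\varphi_{ij}$ is a binomial then $u_{ij}$ occurs in no other tensor, and we rescale it to normalize the coefficients. So there is one class. In the exceptional tiling all tensors are pure, and the collinear points $z_i,u_{ij},u_{ik}$ of $\PP(E_i)$ are either distinct or the last two coincide. This gives two classes. Both occur in Example \ref{ex:new}. There $f(a)=\max(0,a_1-2)+\binom{a_2}{2}+\binom{a_3}{2}$, whose flat edges are $21$ and $31$.

\smallskip\noindent\emph{The sixth row.} Say the non-flat spokes are $21$ and $31$. The segment $a_1=1$ is an edge of the tiling. Its subspace is $\langle z_1\rangle\oplus U_0$, where $z_1\in E_1$ and $U_0\subset E_2\oplus E_3$ is a plane that injects into both summands. The two adjacent cells contain all of $\Delta$ except possibly its corners. The subspace of the cell on the side $a_1\geq1$ is spanned by $z_1$ and the graph of a non-zero map $\alpha\colon U_0\to E_1/\langle z_1\rangle$. This map has rank two exactly when the corner edge $1$ is flat. The subspace of the other cell is $U_0+\langle z_1+y\rangle$ with $y\in E_2\oplus E_3$ not in $U_0$. For $j=2,3$, the corner edge $j$ is flat exactly when the $E_j$-component of $y$ is outside the projection of $U_0$.

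By properness we may assume that the corner edge $3$ is not flat, and then that $y\in E_2$. If the corner edge $2$ is flat, there is one orbit for each rank of $\alpha$. Otherwise $y$ spans a line in the projection of $U_0$. There is one orbit if $\alpha$ has rank two. There are two if $\alpha$ has rank one, according to whether this line is the projection of $\ker\alpha$.

\smallskip\noindent\emph{The last row.} One cell contains the central hexagon. Let $U$ be its subspace. The kernel of $U\to E_i$ is zero if the corner edge $i$ is flat, and otherwise it is a point of $\PP(U)$. These points are distinct, since $U$ injects into each $E_i\oplus E_j$. By properness there are two or three of them. Two points give one orbit. Three points give two orbits, according to whether they are collinear.

\smallskip
In the last two rows all the linear data listed give hive forms. Indeed, a cell that is a unit triangle at a corner imposes no further condition, because there $\varphi_{ij}+\varphi_{ik}=\beta\wedge(y_j+y_k)$ with $\beta\in\bigwedge^2E_i$, and $\beta$ divides $\omega_{3e_i}$. Finally, in each of the three tilings with two classes, the tensors $\varphi_{ji}$ and $\varphi_{ki}$ of any opposite pair of flat spokes are pure. Their factors in $E_i$ are proportional in one class and not in the other. So the two classes are inequivalent.
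\end{proof}

\section{Four Lattices}

It is natural to hope that Theorem \ref{thm:main} extends to all $n$, with a list of types that depends only on the residue field. This fails as soon as $n=4$.

\begin{thm}\label{thm:four}
Let $k$ have characteristic $p>0$, and suppose that $p$ is a prime element of $R$. For some $d$, there are four points in $\B_d^0$ whose special fiber is not isomorphic to the special fiber of any Mustafin variety over a discretely valued field of characteristic $p$ with residue field $k$.
\end{thm}

The idea is to make four lattices record a long path in $\B_3^0$, which in turn records the projective plane over $\Z/p^2$. We make no attempt to keep $d$ small. The \emph{exponents} of a lattice $N$ relative to $N'$ are the integers $\lambda_1\leq\cdots\leq\lambda_d$ such that $N=\bigoplus\pi^{\lambda_i}Rb_i$ for some basis $b_i$ of $N'$. A tilde marks objects over a discretely valued field $\tilde K$ of characteristic $p$.

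Let $O=R^3$. For each point $x$ and each line $\ell$ of the plane over $\Z/p^2$, choose a lift to a direct summand of $O$ of rank one or two. Let $S\subset\B^0_3$ be the finite set of classes of $O$, $O_x=x+p^2O$ and $O_\ell=\ell+p^2O$.

\begin{lem}\label{lem:plane}
No map $S\to\tilde\B_3^0$ preserves, for all ordered pairs, the truth of each of the equalities $\lambda_1=\lambda_2$ and $\lambda_2=\lambda_3$.
\end{lem}

\begin{proof}
Comparing with the image $\tilde O$ of $O$, we can write the other images as $\tilde x+\pi^{r_x}\tilde O$ and $\tilde\ell+\pi^{r_\ell}\tilde O$, with direct summands of rank one and two and $r_x,r_\ell>0$. Let $w$ be the minimum of $r_x$, $r_\ell$ and the order to which $\tilde x$ lies on $\tilde\ell$. The exponents of the first lattice relative to the second are
\[ w-r_\ell\ \leq\ r_x-w\ \leq\ r_x. \]
The first two agree exactly when $w=r_x=r_\ell$, and the last two agree exactly when $w=0$. The same formula holds in $S$. The incidence graph over $\Z/p^2$ is connected, so all $r_x$ and $r_\ell$ have a common value $r$. We obtain a map to the plane over $\tilde R/\pi^r$ that preserves incidence and non-incidence, also modulo the maximal ideals.

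Two points, or two lines, that are distinct modulo $p$ therefore have images that are distinct modulo $\pi$, and their join or meet is preserved. So we can choose coordinates $(x_1:x_2:x_3)$ in which the standard frame is fixed. We now use von Staudt's construction. Projecting $(j:0:1)$ from $(1:1:0)$ to the line $x_2=x_3$, and then from $(0:1:0)$ to the line $x_2=0$, gives $(j+1:0:1)$. By induction, $(p:0:1)$ maps to $(p:0:1)=(0:0:1)$. The image lies on the line $x_1=0$, but the original point does not.
\end{proof}

The second lemma separates three exponents from the others.

\begin{lem}\label{lem:split}
Suppose that three exponents of $N$ relative to $N'$ vanish and that all others exceed $2\rho>0$ in absolute value. To all lattices $\pi^\rho N\subset N_1\subset N$ and $\pi^\rho N'\subset N'_1\subset N'$ one can assign lattices $\Lambda(N_1)$ and $\Lambda'(N'_1)$ in a fixed three-dimensional space, whose relative exponents are those of $N_1,N'_1$ in the same three positions.
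\end{lem}

\begin{proof}
Split the space as $W_-\oplus W_0\oplus W_+$, compatibly with $N$ and $N'$, by the signs of the exponents. Let $\gr N_1$ be the direct sum of the subquotients of $N_1$ along the flag $W_+\subset W_0\oplus W_+$. It again lies between $\pi^\rho N$ and $N$. Lifting bases gives a map $g$, unipotent for this flag, with $g(\gr N_1)=N_1$. Then $gN\subset\pi^{-\rho}N$. The blocks of $g-1$ go from $W_-$ or to $W_+$, so the gap in the exponents yields $(g-1)N'\subset\pi^{\rho+1}N'$. Thus $g$ fixes $N'_1$, and we may replace $N_1$ by $\gr N_1$. By symmetry, using the opposite flag, we may next replace $N'_1$ by its graded lattice. The exponents on $W_-$, $W_0$, $W_+$ are now below $-\rho$, in $[-\rho,\rho]$, and above $\rho$. Take the summands in $W_0$.
\end{proof}

For any four lattices $M_1,\ldots,M_4\subset V^*$ and integers $s,t$, let $\lambda_m(s,t)$ be the exponents of
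\[ N_s=M_1+\pi^sM_2\qquad\text{relative to}\qquad N'_t=M_3+\pi^tM_4. \]
Let $F_m(s,t)$ be the minimum of $f(a)+sa_2+ta_4$ on the \emph{layer} $a_1+a_2=m$ of $\Delta$, and let $D_m(s,t)$ be the set where it is attained. This minimum is the least valuation of a determinant of $m$ vectors from $N_s$ and $d-m$ from $N'_t$. Hence $F_m-F_{m-1}=\lambda_m$. The set $P(s,t,u)$ of minimizers of
\[ f(a)+sa_2+ta_4-u(a_1+a_2) \]
on $\Delta$ is the union of the $D_m(s,t)$ with $\lambda_m\leq u\leq\lambda_{m+1}$.

\begin{lem}\label{lem:common}
The set $D_m(s,t)$ meets both $D_m(s+1,t)$ and $D_m(s,t+1)$.
\end{lem}

\begin{proof}
We have $\pi N_s\subset N_{s+1}\subset N_s$. A simplex and a vertex of the building lie in one apartment. So $N'_t$ has a basis $b_i$ in which $N_s$ and $N_{s+1}$ are diagonal, with exponents $\lambda_i$ and $\lambda_i+\epsilon_i$, where $\epsilon_i\in\{0,1\}$. Order it so that both sequences increase weakly. Then $F_m(s+1,t)=F_m(s,t)+e$ with $e=\epsilon_1+\cdots+\epsilon_m$. The value $F_m(s,t)$ is attained by $\pi^{\lambda_1}b_1,\ldots,\pi^{\lambda_m}b_m,b_{m+1},\ldots,b_d$. Of the first $m$ vectors, $m-e$ lie in $N_{s+1}\subset M_1+\pi N_s$. Expanding the determinant gives $a\in D_m(s,t)$ with $a_2\leq e$, and then $a\in D_m(s+1,t)$. The other claim is symmetric.
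\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
\emph{The configuration.} Choose a closed edge path in $\B_3^0$ through all points of $S$, say of length $T$. Represent it by lattices $\Lambda_s$ in $W=K^3$ with $\pi\Lambda_s\subsetneq\Lambda_{s+1}\subsetneq\Lambda_s$ and $\Lambda_{s+T}$ homothetic to $\Lambda_s$. From now on $0\leq s,t\leq7T$. In $W^{7T+1}$ put
\[ A_1=\bigoplus_{j=0}^{7T}\Lambda_j,\qquad A_2=\bigoplus_{j=0}^{7T}\pi^{-j}\Lambda_j. \]
The intersection of $A_1+\pi^sA_2$ with the diagonal $W$ is $\Lambda_s$. Take a second copy of this space, with lattices $A_3$ and $A_4$, and glue the two copies along $W$. In the glued space fix any lattice $B$. For integers $H\gg G>7T$, let $M_i$ be the direct sum of $A_i+\pi^HB$ and of lattices in further one-dimensional summands. On these summands $M_1,\ldots,M_4$ are generated by the powers of $\pi$ with exponents
\[ (G,G,0,0),\quad(0,0,G,G),\quad(0,-j,H,H),\quad(H,H,0,-j)\qquad(0\leq j\leq7T). \]
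The four classes are distinct. Let $X$ be their special fiber.

Write $A_1+\pi^sA_2=\Lambda_s\oplus C$ and $A_3+\pi^tA_4=\Lambda_t\oplus C'$. For large $H$, both $N_s$ and $N'_t$ split along $W\oplus KC\oplus KC'$ in the glued space. The exponents on $KC$ are near $-H$ and those on $KC'$ are near $H$. Hence, with $\mu=(d+1)/2$, we have $\lambda_{\mu\pm2}(s,t)=\pm G$, and $\lambda_{\mu-1},\lambda_\mu,\lambda_{\mu+1}$ are the exponents of $\Lambda_s$ relative to $\Lambda_t$. We call these three the \emph{middle} exponents.

\smallskip\noindent\emph{What the special fiber remembers.} Suppose that the type of $X$ occurs over $\tilde K$, which we may take to be complete. By Proposition \ref{prop:lift}, the subscheme $X$ itself is the special fiber of four lattices $\tilde M_1,\ldots,\tilde M_4$.

Let $|m-\mu|\leq2$ and $P=P(s,t,\lambda_m(s,t))$. This set is the Minkowski sum of the corresponding sets for the direct summands. The summands $(0,-s,H,H)$ and $(H,H,0,-t)$ give
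\[ P=P'+\{e_1,e_2\}+\{e_3,e_4\}. \]
The set $P'$ consists of the degrees of the bases of a matroid, namely of the minors of least valuation. It meets two layers, because $P$ does. By basis exchange it contains points $b+e_i$ and $b+e_j$ with $i\leq2<j$. Then $P$ contains $c+e_1,\ldots,c+e_4$ for $c=b+e_i+e_j$, so $P=P_c$. By Lemma \ref{lem:cells}, $P=\tilde P(\sigma,\tau,u)$ for some integers $\sigma,\tau,u$. Since $P$ meets the layers $m-1$ and $m$, we have $u=\tilde\lambda_m(\sigma,\tau)$, and $\tilde D(\sigma,\tau)=D(s,t)$ in both layers.

Any two points of $P$ that differ by $e_1-e_2$ determine $\sigma$ as a difference of two values of $\tilde f$. Likewise, two points that differ by $e_3-e_4$ determine $\tau$. The set $D_m(s,t)$ contains pairs of both kinds, so $\sigma$ and $\tau$ do not depend on $m$. The intersection $D_m(s,t)\cap D_m(s,t+1)$ is non-empty by Lemma \ref{lem:common}. Exchanging $e_1$ and $e_2$ in the summand $(0,-s,H,H)$ shows that it contains a pair of the first kind. So $\sigma=\sigma_s$ depends only on $s$, and similarly $\tau=\tau_t$.

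Abbreviate $\tilde\lambda_m(\sigma_s,\tau_t)$ to $\tilde\lambda_m[s,t]$. The set $P$ meets the layer $m+1$ exactly when $\lambda_m=\lambda_{m+1}$. Therefore
\begin{equation}\label{eq:pattern}
\tilde\lambda_m[s,t]=\tilde\lambda_{m+1}[s,t]\iff\lambda_m(s,t)=\lambda_{m+1}(s,t).
\end{equation}
Evaluating $F$ and $\tilde F$ at the common minimizers of Lemma \ref{lem:common}, in the layers $m-1$ and $m$, gives
\begin{equation}\label{eq:slopes}
\begin{aligned}
\tilde\lambda_m[s+1,t]-\tilde\lambda_m[s,t]&=(\sigma_{s+1}-\sigma_s)\bigl(\lambda_m(s+1,t)-\lambda_m(s,t)\bigr),\\
\tilde\lambda_m[s,t+1]-\tilde\lambda_m[s,t]&=(\tau_{t+1}-\tau_t)\bigl(\lambda_m(s,t+1)-\lambda_m(s,t)\bigr).
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Recovering the path.} Let $s\equiv t$ modulo $T$. The difference $\lambda_{\mu+1}-\lambda_{\mu-1}$ takes the values $0,1,0$ at $(s,t)$, $(s+1,t)$, $(s+1,t+1)$. By (\ref{eq:pattern}) and (\ref{eq:slopes}),
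\[ \sigma_{s+1}-\sigma_s=\tau_{t+1}-\tau_t>0. \]
So these steps are periodic with period $T$. Put $\rho=\sigma_T-\sigma_0=\tau_T-\tau_0$. Scale $\tilde M_1$ and $\tilde M_2$ by a common factor so that the middle exponents $\tilde\lambda[0,0]$ vanish. From $[0,0]$ to $[7T,0]$ their sum grows by at least $7\rho$, by (\ref{eq:slopes}), and at the end they are again equal, by (\ref{eq:pattern}). Meanwhile $\tilde\lambda_{\mu+2}$ is constant, by (\ref{eq:slopes}). Hence $\tilde\lambda_{\mu+2}[0,0]\geq7\rho/3>2\rho$. Passing to $[0,7T]$ gives $\tilde\lambda_{\mu-2}[0,0]<-2\rho$ in the same way.

Lemma \ref{lem:split} now applies to the lattices $\tilde N_{\sigma_s}$ and $\tilde N'_{\tau_t}$ with $0\leq s,t\leq T$. It produces lattices $\tilde\Lambda_s$ and $\tilde\Lambda'_t$ of rank three whose relative exponents are the middle $\tilde\lambda[s,t]$. By (\ref{eq:pattern}), $\tilde\Lambda'_t$ is homothetic to $\tilde\Lambda_t$, and the exponents of $\tilde\Lambda_s,\tilde\Lambda_t$ satisfy the same equalities as those of $\Lambda_s,\Lambda_t$. The path passes through all of $S$, so this contradicts Lemma \ref{lem:plane}.
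\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} C.~Aholt, B.~Sturmfels and R.~Thomas: A Hilbert scheme in computer vision, \emph{Canad. J. Math.} {\bf 65} (2013) 961--988.

\bibitem{BV} S.~Billey and R.~Vakil: Intersections of Schubert varieties and other permutation array schemes, arXiv:math/0502468.

\bibitem{CHSW} D.~Cartwright, M.~H\"abich, B.~Sturmfels and A.~Werner: Mustafin varieties, \emph{Selecta Math.} {\bf 17} (2011) 757--793. Numbering as in arXiv:1002.1418.

\bibitem{CS} D.~Cartwright and B.~Sturmfels: The Hilbert scheme of the diagonal in a product of projective spaces, \emph{Int. Math. Res. Not.} (2010) 1741--1771.

\bibitem{Con} A.~Conca: Linear spaces, transversal polymatroids and ASL domains, \emph{J. Algebraic Combin.} {\bf 25} (2007) 25--41.

\bibitem{DEV} F.~De Le\'on, E.~Esteves and E.~Vital: On the Hilbert polynomial of the linked projective space, arXiv:2609.37634.

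\bibitem{FG} V.~Fock and A.~Goncharov: Moduli spaces of local systems and higher Teichm\"uller theory, \emph{Publ. Math. IH\'ES} {\bf 103} (2006) 1--211.

\bibitem{HL} M.~A.~Hahn and B.~Li: Mustafin varieties, moduli spaces and tropical geometry, arXiv:1707.01216.

\bibitem{HS} R.~Hartley and F.~Schaffalitzky: Reconstruction from projections using Grassmann tensors, \emph{Int. J. Comput. Vis.} {\bf 83} (2009) 274--293.

\bibitem{IMU} A.~Ito, M.~Miura and K.~Ueda: Projective reconstruction in algebraic vision, arXiv:1710.06205.

\bibitem{Kam} J.~Kamnitzer: Hives and the fibres of the convolution morphism, arXiv:0705.1698.

\bibitem{KT} A.~Knutson and T.~Tao: The honeycomb model of $GL_n(\mathbb C)$ tensor products I, \emph{J. Amer. Math. Soc.} {\bf 12} (1999) 1055--1090.

\bibitem{Laf} L.~Lafforgue: Pavages des simplexes, sch\'emas de graphes recoll\'es et compactification des $PGL_r^{n+1}/PGL_r$, \emph{Invent. Math.} {\bf 136} (1999) 233--271; erratum, {\bf 145} (2001) 619--620.

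\bibitem{Spe} D.~Speyer: Horn's problem, Vinnikov curves, and the hive cone, \emph{Duke Math. J.} {\bf 127} (2005) 395--427.

\end{thebibliography}

\end{document}
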